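\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}

\begin{document}

\title{Between $7n$ and $9n$ tangencies among pairwise intersecting $1$-intersecting $x$-monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ $x$-monotone curves, every two of which have exactly one common point. Ackerman and Keszegh showed that if no three curves are concurrent, then at most $1160n$ pairs touch, and that about $3.5n$ pairs may touch. We lower the upper bound to $9n-9$ and raise the lower bound to $7n-O(n^{2/3})$. Our upper bound on the number of tangency points holds even if many curves pass through one point, which answers a question of theirs. It is the sum of two asymptotically tight bounds: $5n$ for pairs whose projections to the $x$-axis are nested, and $4n$ for the other pairs.
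\end{abstract}

\section{Introduction}

This paper is about the number of places at which $x$-monotone curves can touch when every two of them meet exactly once. A \emph{curve} is a Jordan arc in the plane. It is \emph{$x$-monotone} if it is the graph of a continuous function on a closed interval, which we call its \emph{span}. A family of curves is \emph{$1$-intersecting} if any two members have at most one common point, and \emph{precisely $1$-intersecting} if any two have exactly one. Two such curves \emph{cross} if each passes to the other side of the other at their common point. Otherwise they \emph{touch}, and the point is a \emph{tangency point}. A family is \emph{simple} if no point lies on three of its curves. In a simple family, counting touching pairs is the same as counting tangency points.

Simple $1$-intersecting families of $n$ $x$-monotone curves may have $\Omega(n^{4/3})$ tangency points~\cite{PS91}. Pach proposed that this cannot happen when all pairs meet.

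\begin{conj}[Pach, see~\cite{AK24}]
A simple precisely $1$-intersecting family of $n$ curves has $O(n)$ tangency points.
\end{conj}

Ackerman and Keszegh~\cite{AK24} confirmed this for $x$-monotone curves, with the bound $1160n$. They also presented a family with $\lfloor 3.5n\rfloor-8$ tangency points, and closed with two problems. One is to find the true maximum. The other is whether the number of tangency points remains linear when the family is not simple. We settle the second problem, and solve the first up to a factor of $9/7+o(1)$.

\begin{thm}\label{thm:upper}
Every precisely $1$-intersecting family of $n\ge 1$ $x$-monotone curves, simple or not, has at most $9n-9$ tangency points.
\end{thm}

\begin{thm}\label{thm:lower}
For every $n$ there is a simple precisely $1$-intersecting family of $n$ $x$-monotone curves with $7n-O(n^{2/3})$ tangency points.
\end{thm}

Call a touching pair \emph{nested} if the span of one curve contains the span of the other. The bound of~\cite{AK24} is the sum of $8n-4$ for nested pairs and $1152n$ for non-nested pairs. We keep this division and find the right constant for each part.

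\begin{thm}\label{thm:parts}
Among simple precisely $1$-intersecting families of $n$ $x$-monotone curves whose endpoints have distinct $x$-coordinates, the maximum number of nested touching pairs is $5n-O(\sqrt n)$, and the maximum number of non-nested touching pairs is $4n-O(\sqrt n)$.
\end{thm}

For nested pairs we discard at most $4n$ pairs and show that the rest form a forest. The idea of discarding extreme tangency points to obtain a forest comes from~\cite{AK24}, where it is applied to one type of pair on one side of a vertical line. Here a single forest accounts for all nested pairs. For non-nested pairs we replace the long-path argument of~\cite{AK24} by a parity identity, which shows that they form two planar bipartite graphs. The lower bounds come from products of wiring diagrams.

\paragraph{Related Work.}
Gy\"orgyi, Hujter and Kisfaludi-Bak~\cite{GHK18} obtained a linear bound for arbitrary curves whose endpoints lie in a bounded number of faces of the arrangement. Without this assumption, Ackerman and Keszegh~\cite{AK26} proved the bound $O(n^{3/2})$ for simple precisely $1$-intersecting families. They also showed that the maximum is $n-1$ if the curves are $x$-monotone and bi-infinite, and Fuladi and Saghafian~\cite{FS26} characterized the tangency graphs in the bi-infinite case. When disjoint pairs are allowed, bi-infinite $x$-monotone curves may have $\Theta(n\log n)$ tangency points~\cite{PS91}.

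Agarwal, Nevo, Pach, Pinchasi, Sharir and Smorodinsky~\cite{ANP04} used the Hanani--Tutte theorem to prove that the tangency graph of pairwise intersecting pseudo-parabolas is planar. We borrow this use of the theorem in Section~\ref{sec:non-nested}, with a different drawing rule.

\section{Proof of Theorem~\ref{thm:upper}}

Let $\cC$ be a precisely $1$-intersecting family of $n$ $x$-monotone curves. The theorem is trivial for $n\le2$, so let $n\ge 3$. After a small extension and perturbation of the curves that loses no tangency point, no endpoint lies on another curve, and distinct endpoints and intersection points have distinct $x$-coordinates. The interiors of the spans meet pairwise, so they have a common point $t_0$. We choose $t_0$ so that no two curves meet at this $x$-coordinate.

We treat a curve $c$ as a function on its span $[L(c),R(c)]$, and say that $c$ is \emph{present} at every $t$ in the span. The $x$-coordinate of the common point of $c$ and $c'$ is denoted by $t(c,c')$. A statement such as ``$c<c'$ to the left of $t$'' concerns only those coordinates at which both curves are present. Thus the order of $c$ and $c'$ is constant on each side of $t(c,c')$. If $c\le c'$ throughout, then $c$ touches $c'$ \emph{from below} and $c'$ touches $c$ \emph{from above}.

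On the curves through a tangency point, touching from below is a strict partial order with at least one comparable pair. Take a maximal chain with at least two elements, and \emph{select} the pair formed by its lowest and highest curves. We select one pair for each tangency point, so it suffices to count selected pairs. They have two properties.
\begin{itemize}
\item[(S1)] Distinct selected pairs touch at distinct points.
\item[(S2)] If a selected pair $a\le b$ touches at $p$, then no curve touches $a$ from below at $p$, and no curve touches $b$ from above at $p$.
\end{itemize}
In a simple family every touching pair is selected, and all the degenerate cases below disappear.

As in~\cite{AK24}, a touching pair $a\le b$ has one of four types:
\begin{center}
\begin{tabular}{ll}
Type 1: $L(b)<L(a)<R(a)<R(b)$, & Type 2: $L(a)<L(b)<R(b)<R(a)$,\\
Type 3: $L(b)<L(a)<R(b)<R(a)$, & Type 4: $L(a)<L(b)<R(a)<R(b)$.
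\end{tabular}
\end{center}
Reflection in a horizontal line exchanges Types 1 and 2, and also Types 3 and 4. Reflection in a vertical line preserves Types 1 and 2.

\begin{prop}\label{prop:chain}
If $a$ touches $c$ from below and $b$ touches $c$ from above, at two different points, then $c$ is not present at $t(a,b)$.
\end{prop}

\begin{proof}
Otherwise $a\le c\le b=a$ at $t(a,b)$, so both pairs touch there.
\end{proof}

\subsection{Tangency points of Type 1 or 2}

The plan is to discard pairs in two rounds, first along the shorter curve of each pair and then along the longer one. We then show that no cycle is left.

\begin{lem}\label{lem:nested}
At most $5n-1$ selected pairs are of Type~1 or~2.
\end{lem}

In a nested touching pair, the curve with the longer span is \emph{outer} and the other curve is \emph{inner}. The outer curve is a \emph{floor} of the inner one if it touches it from below, and a \emph{ceiling} if it touches it from above. These terms apply whether or not the pair is selected. If $a$ is a floor of $r$, we call the pair $(a,r)$ \emph{central} when $r$ has floors $a^-$ and $a^+$ with $t(a^-,r)<t(a,r)<t(a^+,r)$. Central pairs with a ceiling are defined in the same way.

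For crossing curves $a$ and $c$, write $a\prec c$ if $c$ crosses $a$ upward. This relation need not be transitive. The next two propositions are stated for floors, and their mirror images hold for ceilings.

\begin{prop}\label{prop:order}
Let $a\prec c$. If $c$ is a floor of $v$, then $t(a,v)\le t(a,c)$. If $a$ is a floor of $v$, then $t(a,c)\le t(c,v)$.
\end{prop}

\begin{proof}
In the first case $c$ is present at $t(a,v)$, and $a=v\ge c$ there. In the second case $c=v\ge a$ at $t(c,v)$.
\end{proof}

\begin{prop}\label{prop:central}
Let $a$ be a floor of $r$ and of $v$, and let $(a,r)$ be central.
\begin{itemize}
\item[(i)] The curve $v$ is present at $t(a,r)$.
\item[(ii)] If $(a,v)$ is also central and $t(a,r)<t(a,v)$, then $v$ crosses $r$ downward and $t(a,r)<t(r,v)<t(a,v)$.
\end{itemize}
\end{prop}

\begin{proof}
We have $a^-=r>a$ at $t(a^-,r)$ and $a=r>a^-$ at $t(a,r)$. Hence $a^-\prec a$ and $t(a^-,a)<t(a,r)$. Likewise $a\prec a^+$ and $t(a,r)<t(a,a^+)$. Proposition~\ref{prop:order} gives $t(a^-,v)<t(a,r)<t(a^+,v)$, which proves (i). In (ii), both curves are present at both tangency points by (i), with $v>r$ at the first and $v<r$ at the second.
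\end{proof}

Let $\mathcal O$ be the set of curves that are outer in some selected pair. By Proposition~\ref{prop:chain} and (S1), all the selected pairs of a curve in $\mathcal O$ are on the same side of it.

In the first round, for each curve $r$, discard the leftmost and the rightmost selected pair that $r$ forms with a floor, and likewise with a ceiling. This removes at most $4(n-|\mathcal O|)+2|\mathcal O|$ pairs, and the nested selected pairs that survive are central. In the second round, for each curve in $\mathcal O$, discard the leftmost and the rightmost surviving pair in which it is outer. The two rounds remove at most $4n$ pairs in total.

Let $G$ be the graph on $\cC$ formed by the remaining nested selected pairs. Because of the second round, the outer curve of any edge of $G$ is also outer in central pairs of the same type that touch strictly to the left and strictly to the right of that edge. We will prove that $G$ is a forest.

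\begin{prop}\label{prop:not-outer}
Let $(a,r)$ be an edge of $G$, where $a$ is a floor of $r$. If $r$ is a ceiling of $u$, then $t(u,r)=t(a,r)$.
\end{prop}

\begin{proof}
If not, then by symmetry we may assume $t(u,r)<t(a,r)$. Take a central pair $(a,v)$ with $t(a,v)>t(a,r)$. By Proposition~\ref{prop:central}, $v$ crosses $r$ downward to the right of $t(a,r)$. At $T=t(u,v)$ we have $v=u\le r$, so $T>t(a,r)$. Now $u=r>a$ at $t(u,r)$, while $u<r=a$ at $t(a,r)$. Hence $u$ crosses $a$ downward before $t(a,r)$. But then $u<a\le v$ at $T$, a contradiction.
\end{proof}

\begin{prop}\label{prop:one-side}
No curve is inner in both a Type~1 edge and a Type~2 edge of $G$.
\end{prop}

\begin{proof}
Suppose that $r$ is adjacent in $G$ to a floor $a$ and to a ceiling $d$. By symmetry assume $t(d,r)<t(a,r)$. Take central pairs $(d,u)$ and $(a,v)$ with $t(d,u)<t(d,r)$ and $t(a,v)>t(a,r)$. By Proposition~\ref{prop:central} and its mirror image, both $u$ and $v$ cross $r$ downward, and
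\[
t(u,r)<t(d,r)<t(a,r)<t(v,r).
\]
In particular $u\ne v$. We show that $v>u$ at $T=t(u,v)$, which is absurd.

If $t(d,r)\le T\le t(a,r)$, then $v>r>u$ at $T$. If $T>t(a,r)$, then $u=r>a$ at $t(u,r)$ and $u<r=a$ at $t(a,r)$, so $u<a\le v$ at $T$. If $T<t(d,r)$, then $v>r=d$ at $t(d,r)$ and $v=r<d$ at $t(v,r)$, so $v>d\ge u$ at $T$.
\end{proof}

By Proposition~\ref{prop:not-outer}, its mirror image and (S1), a curve of $\mathcal O$ is not inner in any edge of $G$. Together with Proposition~\ref{prop:one-side}, this shows that along a cycle of $G$ outer and inner curves alternate and all edges have the same type. By symmetry it is enough to exclude cycles of Type~2.

Call a cycle of at least four distinct curves \emph{bad} if
\begin{itemize}
\item it alternates between \emph{floors} and \emph{inner curves}, each inner curve having its two neighbors as floors;
\item its edges are central pairs that touch at distinct points; and
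\item none of its inner curves is a ceiling of any curve.
\end{itemize}
The edges of a bad cycle need not be selected. A Type~2 cycle of $G$ is bad, since each of its inner curves has edges at two distinct points, and so is not a ceiling by Proposition~\ref{prop:not-outer}.

\begin{prop}\label{prop:no-cycle}
There is no bad cycle.
\end{prop}

\begin{proof}
Consider a shortest bad cycle. Any two of its floors cross. Indeed, if a floor $a$ touched a floor $c$ from below, then $a$ could meet the two neighbors of $c$ only at $t(a,c)$, and two edges of the cycle would touch at the same point.

Let $a$ be the floor of the cycle that is lowest at $t_0$. For any other floor $c$, we have $t(a,c)<t_0$ if $a\prec c$, and $t(a,c)>t_0$ if $c\prec a$. If two floors with $a\prec c$ and $c'\prec a$ had a common neighbor $v$, then Proposition~\ref{prop:order} would give
\[
t(a,v)\le t(a,c)<t_0<t(a,c')\le t(a,v).
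\]
So all the other floors have the same relation to $a$. Reflection in a vertical line reverses $\prec$, and we may therefore assume that $a\prec c$ for every floor $c\ne a$ of the cycle.

Let $w$ and $r$ be the neighbors of $a$, with $t(a,w)<t(a,r)$, and let $z$ be the other neighbor of $r$. Call an inner curve $v\ne r$ \emph{late} if $t(z,v)>R(r)$ and $v>r$ at $R(r)$. We will show that all inner curves other than $r$ are late. This is impossible: if $v\neq r$ is the second neighbor of $z$, then $r$ is present at $t(z,v)$ by Proposition~\ref{prop:central}(i).

First consider $w$. Proposition~\ref{prop:order} gives $t(z,w)\ge t(a,z)\ge t(a,r)$, and Proposition~\ref{prop:central}(ii) gives $w>r\ge z$ on $[t(a,r),R(r)]$. Hence $w$ is late.

Now walk along the cycle from $w$, away from $a$. Let $v,c,u$ be consecutive curves on this walk, where $c\notin\{a,z\}$ is a floor and $v$ is late. We must show that $u$ is late. If $z\prec c$, then $t(z,v)\le t(z,c)\le t(c,r)\le R(r)$, which is false. So $a\prec c\prec z$. Put $T=t(c,r)$. Proposition~\ref{prop:order} yields
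\begin{equation}\label{eq:times}
t(a,y)\le t(a,c)\le T\le t(c,z)\le t(z,y)\qquad\text{for } y\in\{u,v\}.
\end{equation}
In particular $u$ and $v$ are present at $T$, and both are at least $c=r$ there.

\medskip\noindent\textbf{Step 1: $r>c$ to the left of $T$.}
Otherwise $r<c\le v$ to the left of $T$. Since also $v>r$ at $R(r)$, the curve $v$ touches $r$ from above. It is not a ceiling of $r$ and it ends after $r$, so $L(v)>L(r)$. Hence $r$ is present at $t(a,v)\le T$, where $c\le v=a\le r$. This forces $t(a,v)=T$ and equality throughout. Then $(a,r)$ and $(c,v)$ touch at the same point, a contradiction.

\medskip\noindent\textbf{Step 2: $u>r$ to the right of $T$.}
If $r$ crosses $c$, then it does so downward by Step~1, and $u\ge c>r$ to the right of $T$. So suppose that $r$ touches $c$ from above.

Assume first that $c$ is a floor of $r$. Then \eqref{eq:times} holds for $y=r$ as well. Since $(a,r)$ and $(z,r)$ are central, so is $(c,r)$. This pair splits the cycle into two shorter cycles, and at most one of them contains another edge touching at $T$. One of them is therefore bad, contrary to minimality.

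Thus $c$ is not a floor of $r$. As $R(c)>R(v)>R(r)$, we get $L(u)>L(c)>L(r)$. Then $u=a\le r$ at $t(a,u)$ and $u\ge r$ at $T$, so $t(u,r)\le T$. The claim can now fail only if $t(u,r)=T$ and $u<r$ to the right of $T$. Suppose this happens. The pair $(c,u)$ then touches at $T$. We have $t(a,u)<T$, since otherwise $(a,r)$ would touch at $T$ too. Hence $u$ touches $r$ from below, and $R(u)>R(r)$ because $r$ is not a ceiling. Let $c'$ be the other neighbor of $u$. Then $c'\ne a$, so $t(c',r)\ge t(a,c')\ge t(a,u)$. It follows that $u$ is present at $t(c',r)$, where $c'\le u\le r=c'$. So $(c',u)$ also touches at $T$, a contradiction.

\medskip\noindent\textbf{Step 3: $u$ is late.}
By \eqref{eq:times}, $t(z,u)\ge T$. Equality would give $u=z\le r=c\le u$ at $T$, so that $(z,r)$ and $(c,u)$ would touch at the same point. By Step~2, $u>r\ge z$ on $(T,R(r)]$. Therefore $t(z,u)>R(r)$, and $u>r$ at $R(r)$.
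\end{proof}

So $G$ is a forest and has at most $n-1$ edges. Adding the at most $4n$ discarded pairs proves Lemma~\ref{lem:nested}.\qed

\subsection{Tangency points of Type 3 or 4}\label{sec:non-nested}

Here nothing needs to be discarded. The order in which curves meet tells us how to draw the Type~4 pairs as a graph satisfying the hypothesis of the following theorem. Two edges are \emph{independent} if they have no common endpoint.

\begin{thm}[Hanani~\cite{Han34}, Tutte~\cite{Tut70}]\label{thm:HT}
A graph is planar if it can be drawn in the plane so that every two independent edges cross an even number of times.
\end{thm}

\begin{lem}\label{lem:non-nested}
The selected pairs of Type~4 form a planar bipartite graph, and so do those of Type~3. Hence at most $4n-8$ selected pairs are of Type~3 or~4.
\end{lem}

By symmetry we consider only the graph $H$ of selected Type~4 pairs. Color the lower curve of each such pair \emph{blue} and the upper curve \emph{red}. No curve $c$ receives both colors. Indeed, if $a\le c$ and $c\le b$ were edges of $H$, then $L(c)<L(b)\le t(a,b)\le R(a)<R(c)$, contrary to Proposition~\ref{prop:chain}. We write each edge with its blue endpoint first.

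We extend $\prec$ to all pairs of the same color, including those that touch. For blue curves, $a\prec c$ means that $a<c$ to the right of $t(a,c)$. For red curves, $b\prec d$ means that $b>d$ to the left of $t(b,d)$. Let $f=(c,d)$ be an edge, let $v$ be a colored curve outside $f$, and let $v'$ be the endpoint of $f$ with the color of $v$. Put
\[
\varphi(f,v)=\bigl[\,v\prec v'\ \text{ and }\ t(v,d)\le t(v,c)\,\bigr],
\]
where $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{prop}\label{prop:parity}
For independent edges $e=(a,b)$ and $f=(c,d)$ of $H$,
\[
\varphi(e,c)+\varphi(e,d)+\varphi(f,a)+\varphi(f,b)\equiv[a\prec c]+[b\prec d]\pmod 2 .
\]
\end{prop}

\begin{proof}
Let $X=t(a,d)$ and $Y=t(b,c)$. If $X=Y$, then all four curves pass through one point, contrary to (S1). Exchanging $e$ and $f$ changes neither side modulo $2$, so assume $X<Y$. Since $f$ is of Type~4,
\[
L(c)<L(d)\le X<Y\le R(c)<R(d).
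\]
Consequently $a=d\ge c$ at $X$, and $d\ge c=b$ at $Y$.

If $a\prec c$, the first inequality gives $X\le t(a,c)$. If $b\prec d$, the second gives $t(b,d)\le Y$. Therefore $\varphi(f,a)=[a\prec c]$ and $\varphi(f,b)=[b\prec d]$. It remains to see that the other two terms vanish.

Suppose $\varphi(e,c)=1$, that is, $c\prec a$ and $Y\le t(a,c)$. Then $a>c$ both at $X$ and to the right of $t(a,c)$, so $c$ touches $a$ from below. Moreover $a$ is present at $Y$, where $c=b\ge a$. Thus $c$ touches $a$ at the tangency point of $e$, contrary to (S2).

Suppose $\varphi(e,d)=1$, that is, $d\prec b$ and $t(b,d)\le X$. Then $d>b$ both to the left of $t(b,d)$ and at $Y$, so $d$ touches $b$ from above. Moreover $b$ is present at $X$, where $d=a\le b$. Thus $d$ touches $b$ at the tangency point of $e$, again contrary to (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:non-nested}]
Place the blue vertices on one horizontal line and the red vertices on another, and draw the edges as segments. Let $\lhd$ be the left-to-right order on each line. Independent edges $(a,b)$ and $(c,d)$ cross $[a\lhd c]+[b\lhd d]$ times, modulo $2$.

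To \emph{pull} an edge $e$ over a vertex $v\notin e$ is to reroute $e$ along a thin finger that goes around $v$. This changes the parity of the number of crossings of $e$ with each edge at $v$, and with no other edge. For every two vertices $u\lhd v$ of the same color with $v\prec u$, pull all the edges at $u$ over $v$. The parity for $(a,b)$ and $(c,d)$ is now $[a\prec c]+[b\prec d]$. Next, pull $e$ over $v$ whenever $\varphi(e,v)=1$. By Proposition~\ref{prop:parity}, every two independent edges now cross an even number of times. By Theorem~\ref{thm:HT}, $H$ is planar. Being bipartite, it has at most $2n-4$ edges.
\end{proof}

Lemmas~\ref{lem:nested} and~\ref{lem:non-nested} give at most $(5n-1)+(4n-8)=9n-9$ tangency points, which proves Theorem~\ref{thm:upper}. They also give the upper bounds in Theorem~\ref{thm:parts}.

\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:parts}}

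In this section a \emph{family} is a simple precisely $1$-intersecting family of $x$-monotone curves. We describe families by wiring diagrams. Moving from left to right, we keep a list of the present curves from top to bottom. At each step a curve starts, a curve ends, or two curves adjacent in the list cross or touch.

We use two compound moves; similar ones appear in~\cite{FS26}. First, the list can be \emph{rearranged} into any other order, so that the pairs whose order changes cross once and no other pairs meet. Second, a block of consecutive curves can be \emph{reversed along} a curve $s$ adjacent to it. Beginning with the curve nearest to $s$, each curve of the block in turn crosses those that came before it and touches $s$. In this move every two curves of the block cross once, and each of them touches $s$.

Any family can be enlarged without changing its touching pairs: at a coordinate where all curves are present, add a steep curve that crosses all of them. So it is enough to construct families of suitably spaced sizes.

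A family is \emph{right-sorted at $\tau$} if all its curves are present at $\tau$ and they end in their top-to-bottom order at $\tau$. It is \emph{left-sorted at $\tau$} if all its curves are present at $\tau$ and they start in their bottom-to-top order at $\tau$. Reflection in a vertical line exchanges these two notions.

\subsection{A product construction}

The next lemma takes many copies of a family and gives every curve two more tangency points, at the cost of few new curves.

\begin{lem}\label{lem:product}
Let $\cA$ be a family with $k$ curves and $q$ touching pairs that is right-sorted at $\tau$, and let $m\ge1$. There is a family $\cA'$ consisting of $m$ copies of $\cA$ and $k+1$ further curves, with $mq+2mk$ touching pairs. The $2mk$ pairs that do not lie within a copy are non-nested. If $\cA$ is left-sorted at some $\tau'\ge\tau$, then $\cA'$ is left-sorted at some coordinate.
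\end{lem}

\begin{proof}
Let $c_1,\dots,c_k$ be the curves of $\cA$ from top to bottom at $\tau$, and let $c_i^j$ be the curve corresponding to $c_i$ in copy $j$. The further curves are $s_0,\dots,s_k$. If no $\tau'$ is given, put $\tau'=\tau$. Perform the following steps.
\begin{enumerate}
\item For $j=1,\dots,m$, draw the part of copy $j$ that lies to the left of $\tau$, below the earlier copies.
\item Rearrange the list into blocks $B_1,\dots,B_k$, where $B_i=(c_i^1,\dots,c_i^m)$.
\item Start $s_0$ at the top. For $i=1,\dots,k$, start $s_i$ directly above $B_i$, reverse $B_i$ along $s_i$, and let $s_i$ rise to the top, crossing everything above it. The list now begins with $s_k,\dots,s_0$.
\item Rearrange the other curves into copy $m$, \dots, copy $1$, each copy being in the order $c_1^j,\dots,c_k^j$.
\item In every copy, draw the part between $\tau$ and $\tau'$.
\item For $j=m,\dots,1$, draw the rest of copy $j$, whose curves end in the order $c_1^j,\dots,c_k^j$. Just before $c_i^j$ ends, let $s_{i-1}$ descend through this copy. It crosses the curves above $c_i^j$ and touches $c_i^j$. Then $c_i^j$ ends, and $s_{i-1}$ crosses the remaining curves of the copy. The order of $s_k,\dots,s_0$ is unchanged.
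\item End $s_0,\dots,s_k$.
\end{enumerate}

We check that every pair meets exactly once. Two curves of one copy meet as they do in $\cA$. For $j<j'$, the curves $c_i^j$ and $c_{i'}^{j'}$ cross in Step~2 if $i>i'$, in Step~3 if $i=i'$, and in Step~4 if $i<i'$. Any two of the $s_i$ cross in Step~3. Finally, $s_i$ crosses $c_h^j$ in Step~3 if $h<i$, touches it in Step~3 if $h=i$, touches it in Step~6 if $h=i+1$, and crosses it in Step~6 if $h>i+1$.

So each $c_h^j$ touches $s_h$ and $s_{h-1}$. These pairs are non-nested, because every $s_i$ starts after $c_h^j$ starts and ends after $c_h^j$ ends. At the end of Step~5 the list, read from the bottom, is copy $1$, \dots, copy $m$, $s_0,\dots,s_k$. If $\cA$ is left-sorted at $\tau'$, then this is the order in which the curves start.
\end{proof}

Next we define a family $\cB_m$ with curves $r_1,\dots,r_m,a_1,a_2,a_3$.
\begin{enumerate}
\item Start $a_1,a_2,a_3$ in this order, each below the previous one. For $i=1,\dots,m$, start $r_i$ directly above $a_1$ and let it touch $a_1$. The list is $r_1,\dots,r_m,a_1,a_2,a_3$. Call the current coordinate $\tau$.
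\item Let $a_2$ cross $a_1$, reverse $r_1,\dots,r_m$ along $a_2$, and let $a_3$ cross $a_1$ and $a_2$. The list is $r_m,\dots,r_1,a_3,a_2,a_1$. Call the current coordinate $\tau'$.
\item For $i=1,\dots,m$, let $r_i$ touch $a_3$ and end. Then end $a_1,a_2,a_3$ in this order.
\end{enumerate}
This family has $3m$ touching pairs. It is right-sorted at $\tau$ and left-sorted at $\tau'>\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Lemma~\ref{lem:product} turns $\cB_m$ into a left-sorted family with $(m+2)^2$ curves and at least $5m^2$ touching pairs. Reflect it in a vertical line and apply the lemma again. The result has $(m+1)(m+2)^2+1=m^3+O(m^2)$ curves and at least $m\cdot5m^2+2m(m+2)^2\ge7m^3$ touching pairs. Given $n$, take the largest $m$ for which this family has at most $n$ curves, and add $O(m^2)$ curves that cross everything.
\end{proof}

\subsection{Many pairs of one kind}

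\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Only the lower bounds remain. For non-nested pairs, repeat the last proof with a single curve in place of $\cB_m$. The first application of Lemma~\ref{lem:product} gives $m+2$ curves and $2m$ touching pairs. The second gives $m^2+O(m)$ curves and at least $4m^2$ touching pairs, all non-nested.

For nested pairs we use $m$ copies of $\cB_m$, marked by a superscript $j$, and further curves $d_0,\dots,d_m$.
\begin{enumerate}
\item Start $d_0,\dots,d_m$, listed in this order. For $j=1,\dots,m$, do the following.
\begin{itemize}
\item Start $a_1^j,a_2^j$ at the top of the list, in this order, and start $a_3^j$ directly below $d_m$. Let $d_0$ cross $a_2^j$ and $a_1^j$.
\item For $i=1,\dots,m$, let $d_i$ cross $a_2^j$ and $a_1^j$. Start $r_i^j$ between $d_i$ and $a_1^j$, and let it touch both. Then let $d_i$ cross $r_{i-1}^j,\dots,r_1^j$.
\end{itemize}
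The list is now $d_0,\dots,d_m$, copy $m$, \dots, copy $1$, and each copy is in the order of $\cB_m$ at $\tau$.
\item Perform Step~2 of $\cB_m$ in every copy. Rearrange the list into $d_m,\dots,d_0$, copy $1$, \dots, copy $m$, keeping the order within each copy.
\item For $j=1,\dots,m$, do the following.
\begin{itemize}
\item For $i=1,\dots,m$, let $d_{i-1}$ cross $r_m^j,\dots,r_{i+1}^j$. Let $r_i^j$ touch $d_{i-1}$ and $a_3^j$, and end it. Then let $d_{i-1}$ cross $a_3^j$.
\item Let $d_m$ cross $a_3^j$, and end $a_1^j,a_2^j,a_3^j$.
\end{itemize}
Finally, end $d_0,\dots,d_m$.
\end{enumerate}
Curves of different copies cross in Step~2, as do any two of the $d_h$. Each $d_h$ crosses $a_1^j$ and $a_2^j$ in Step~1, and crosses $a_3^j$ in Step~3. It crosses $r_i^j$ in Step~1 if $i<h$, touches it if $i\in\{h,h+1\}$, and crosses it in Step~3 if $i>h+1$. So every pair meets exactly once. Each $r_i^j$ has the three floors $a_1^j,a_2^j,a_3^j$ and the two ceilings $d_{i-1},d_i$. This gives $5m^2$ nested pairs among $m^2+4m+1$ curves.

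In both cases, adding $O(m)$ curves that cross everything gives the bound for all $n$.
\end{proof}

\section{Discussion}

Let $T(n)$ be the largest number of tangency points in a precisely $1$-intersecting family of $n$ $x$-monotone curves. Whether or not the family is required to be simple, we have proved that
\[
7n-O(n^{2/3})\le T(n)\le 9n-9 .
\]
We have not determined the leading constant. By Theorem~\ref{thm:parts}, the constant $9$ cannot be lowered by estimating nested and non-nested pairs separately. A better upper bound has to show that the two kinds obstruct each other. The family of Theorem~\ref{thm:lower} has about $4n$ non-nested pairs but only about $3n$ nested ones. We suspect that $T(n)=(7+o(1))n$, but we have no proof of this.

For families that are not simple, $x$-monotonicity cannot be dropped from Theorem~\ref{thm:upper}. As observed in~\cite{AK24}, general precisely $1$-intersecting families can then have $\Omega(n^{4/3})$ tangency points.

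\end{document}
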